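# Sharp approximation rates for finite location–scale mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well $m$-component location–scale mixtures approximate densities in a ball of $W^{s,p}(\mathbb R^d)$. For the Gaussian kernel and many others, the worst-case $L_p$ error is of exact order
$$m^{-\rho},\qquad \rho=\min\Big\{\frac{s}{sq+d},\ \frac{2+1/p}{d-1}\Big\},\qquad \frac1p+\frac1q=1,$$
for all $s>0$, $1<p<\infty$ and $d\ge1$. The second exponent is the price of nonnegative weights. We deduce least-squares mixture estimators that are minimax for every $s$ without logarithmic loss, and we determine how many components they need. We also prove the fixed-scale minimax lower bound left open by Nguyen, Nguyen, Westerhout and Guo, for every two-sided supersmooth kernel with a finite moment of some positive order.

## 1. Setting and results

Fix a probability density $\varphi$ on $\mathbb R^d$ and write $\varphi_\sigma(x)=\sigma^{-d}\varphi(x/\sigma)$. Dilations of other kernels are written in the same way. A *component* is a function $\varphi_\sigma(\cdot-\mu)$, and $\mathcal G_m$ is the set of convex combinations of at most $m$ components.

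Let $s>0$, $1<p<\infty$, $q=p/(p-1)$ and $L>0$. Let $\mathcal F$ be the set of probability densities with $\|f\|_{W^{s,p}}\le L$, using the Slobodeckij norm for noninteger $s$. Put
$$E_m(f)=\inf_{g\in\mathcal G_m}\|f-g\|_p,\qquad \mathcal E_m=\sup_{f\in\mathcal F}E_m(f).$$
Constants $c,C>0$ may depend on $s,p,d,L,\varphi$ and may change from line to line. We write $\langle x\rangle=1+|x|$.

### 1.1 Previous results

**Approximation.** Nguyen, Nguyen, Westerhout and Guo [1, Cor. 5] assume that $s\le1$ and that $\varphi\in L_p$ has a finite moment of order $s$. They prove
$$\mathcal E_m\le Cm^{-s/(sq+d)}\quad(p\le2),\qquad \mathcal E_m\le Cm^{-s/(2s+2d/q)}\quad(p\ge2).$$
They give no lower bound, and they explain that their method cannot go beyond $s=2$.

A kernel density estimator with a nonnegative kernel is itself a mixture. Classical risk bounds [2, 3] therefore give the better rate $m^{-s/(2s+d)}$ for $p>2$, $s\le2$ and standard symmetric kernels.

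Higher-order mixture approximations, in Hellinger or Kullback–Leibler loss, appear in [4, 5, 6]. They require tail conditions and control of $\log f$ or of the ratios $\partial^\nu f/f$, so they do not apply to Sobolev balls. Ma, Wu and Yang [7] treat targets that are themselves Gaussian mixtures. With *signed* coefficients, Hangelbroek and Ron [8] show that Gaussians match the rates of wavelets. In particular, they approximate every $C_c^\infty$ function faster than any power of $m$.

**Estimation.** Suppose that $s\le1$, the target is bounded, $\varphi$ has a finite moment of order $s$, and $|\widehat\varphi(\xi)|\le Ce^{-c|\xi|^\beta}$. Then [1, Thm. 9] bounds the squared $L_2$ risk of a least-squares mixture by
$$C\big((\log n)^{d/\beta}/n\big)^{2s/(2s+d)}.$$
The logarithm is removed there only for bandlimited kernels.

For location mixtures at a fixed scale $\sigma$, [1, Thm. 15] gives the upper bound $C\sigma^{-d}(\log n)^{d/\beta}/n$. Matching lower bounds were known for the Gaussian kernel [9, 10], certain Gaussian convolutions, and products of odd-degree Student kernels [1]. The general case is posed as open in [1, §6], with even-degree Student and stable kernels named explicitly.

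### 1.2 New results

We use two conditions on the kernel.

- **(S)** $\varphi\in C^{3d}$, and $|\partial^\nu\varphi(x)|\le C\langle x\rangle^{-4d-1}$ for $|\nu|\le3d$.
- **(C)** $\varphi>0$, $\int|x|^4\varphi<\infty$, and there is $B\ge0$ such that $x_1\mapsto\log\varphi(x_1,x')+Bx_1^2$ is convex for every $x'$.

Both hold for Gaussian kernels, product logistic kernels, and multivariate Student kernels with more than $3d+1$ degrees of freedom. Set
$$\alpha=\frac{s}{sq+d},\qquad \gamma=\frac{2+1/p}{d-1}\quad(\gamma=\infty\text{ if }d=1),\qquad\rho=\min\{\alpha,\gamma\}.$$

**Theorem 1.** Let $s>0$, $1<p<\infty$ and $d\ge1$.

(a) Under (S), $\mathcal E_m\le Cm^{-\rho}$.

(b) For every density $\varphi$, $\mathcal E_m\ge cm^{-\alpha}$.

(c) Under (C) with $d\ge2$, there is a single $f\in\mathcal F\cap C_c^\infty$ with $E_m(f)\ge cm^{-\gamma}$ for all $m$.

Hence $\mathcal E_m\asymp m^{-\rho}$ under (S) and (C).

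When $s\le2$ we have $\rho=\alpha$. Thus, for kernels satisfying (S), part (a) improves both earlier exponents for every $p>2$. It also removes the restriction on $s$, with no assumption on the tails or zeros of $f$. Part (b) shows that the rate of [1] for $p\le2$ is optimal for every kernel considered there. Part (c), compared with [8], exhibits an obstruction caused by positivity alone.

For estimation, take $p=2$ and let $X_1,\dots,X_n$ be i.i.d. with density $f$. Let $T=n^{1/(2s+d)}$, and let $\Pi_T$ be the orthogonal projection onto functions with spectrum in $[-T,T]^d$. For $\mathcal G\subset L_2$, let $\hat f_{\mathcal G}$ be any measurable $1/n$-minimiser over $\mathcal G$ of the filtered least-squares criterion
$$\|g\|_2^2-\frac2n\sum_{i=1}^n(\Pi_Tg)(X_i).\tag{1}$$
For $g$ with spectrum in $[-T,T]^d$, this is the criterion of [1].

**Theorem 2.** Write $\mathcal R(\hat f)=\sup_{f\in\mathcal F}\mathbb E_f\|\hat f-f\|_2^2$.

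(a) Let $s\le1$, and let $\varphi\in L_2$ have a finite moment of order $s$. If $\mathcal G$ consists of the $n$-component mixtures with common scale $1/T$, then $\mathcal R(\hat f_{\mathcal G})\le Cn^{-2s/(2s+d)}$.

(b) Under (S), for every $s>0$,
$$\mathcal R(\hat f_{\mathcal G_m})\le C\big(n^{-2s/(2s+d)}+m^{-2\rho}\big).$$

(c) Under (C), every estimator with values in $\mathcal G_m$ satisfies
$$\mathcal R(\hat f)\ge c\big(n^{-2s/(2s+d)}+m^{-2\rho}\big).$$

Part (a) is elementary. It shows that filtering removes the logarithm, the Fourier assumption and the boundedness assumption of [1, Thm. 9]. We make no claim about the unfiltered estimator.

Parts (b) and (c) show that, for Gaussian kernels, the number of components needed for the minimax rate has exact order
$$n^{\max\left\{1,\ \frac{2s(d-1)}{5(2s+d)}\right\}}.$$
This is $n$ for all $s$ when $d\le6$. It is superlinear exactly when $d\ge7$ and $s>5d/(2d-12)$. As in [1], scales are scalar; our lower bounds do not address freely varying covariance matrices.

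Finally, let $\mathcal M_\sigma=\{\varphi_\sigma*G:G\text{ a probability measure}\}$, and let $R_n(\mathcal M_\sigma)$ be its minimax squared $L_2$ risk.

**Theorem 3.** Suppose that $\varphi\in L_2$, that $\int|x|^a\varphi<\infty$ for some $a>0$, and that $|\widehat\varphi(\xi)|\ge c_1e^{-C_1|\xi|^\beta}$ for all large $|\xi|$, where $\beta>0$. Then, for large $n$,
$$R_n(\mathcal M_\sigma)\ge c\,\sigma^{-d}\frac{(\log n)^{d/\beta}}n.$$

With [1, Thm. 15], this is the exact rate whenever also $|\widehat\varphi(\xi)|\le C_2e^{-c_2|\xi|^\beta}$. It covers product and rotationally invariant Student kernels with any degrees of freedom ($\beta=1$). It also covers all nondegenerate stable kernels, with $\beta$ the stability index.

## 2. Approximating and summing bumps

Assume (S) in Sections 2–4. Put $K=3d$, $N=2K$ and $I=[-1,1]^d$. A cube $R$ has centre $x_R$ and side $\ell_R$, and $AR$ is its concentric dilate by the factor $A$. The Hardy–Littlewood maximal operator is $M$.

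The first lemma combines the differential correction of [5] with moment matching as in [11].

**Lemma 4.** Let $b\ge0$ be supported in $I$, with $\|b\|_{C^N(\mathbb R^d)}\le C_0$, and put $U=b^K$. For every integer $k\ge0$ there is a nonnegative combination $g$ of at most $k$ components such that
$$\int g\le\int U,\qquad |U(x)-g(x)|\le \frac{C}{k+1}\langle x\rangle^{-d-1}.$$
Here $C$ depends only on $C_0,d,\varphi$.

*Proof.* For bounded $k$, take $g=0$. It therefore suffices, whenever $1/\sigma$ is a positive integer, to achieve error $C\sigma^{2d}\langle x\rangle^{-d-1}$ with $C\sigma^{-2d}$ components. Let $z=\max b$. If $z\le\sigma$, again take $g=0$. So assume $z>\sigma$. We shall use the elementary bound
$$\int_I\sigma^{-d}\langle(x-y)/\sigma\rangle^{-d-1}\,dy\le C\langle x\rangle^{-d-1}.\tag{2}$$

*A signed mixing density.* Let
$$Q(\zeta)=\sum_{|\nu|<K}\frac{(-\zeta)^\nu}{\nu!}\int y^\nu\varphi(y)\,dy.$$
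Since $Q(0)=1$, the function $1/Q$ has a Taylor polynomial $P$ of order $K-1$ at zero. Put $V=P(\sigma\partial)U$. Then $V$ is supported in $I$, $\int V=\int U$ and $\|V\|_{C^K}\le C$. Taylor's formula gives, uniformly in $x$,
$$\varphi_\sigma*V=Q(\sigma\partial)V+O(\sigma^K)=U+O(\sigma^K).$$
For $|x|\ge2\sqrt d$, condition (S) gives $|\varphi_\sigma*V(x)|\le C\sigma^{3d+1}|x|^{-4d-1}$. Thus
$$|\varphi_\sigma*V-U|\le C\sigma^K\langle x\rangle^{-d-1}.$$

*Making it nonnegative.* For $|\nu|<K$ we have $|\partial^\nu U|\le Cb^{K-|\nu|}$. Hence
$$|V-b^K|\le C\sum_{j=1}^{K-1}\sigma^jb^{K-j}.$$
In particular, $V\ge0$ wherever $b\ge C\sigma$. It follows that $V_-\le C\sigma^K$ and $|V|\le Cz^K$. Since $b$ is Lipschitz, $\int U\ge cz^{K+d}$.

Put $W=\vartheta V_+$ with $\vartheta=\int V/\int V_+$. Then $\int W=\int U$ and $0\le1-\vartheta\le C\sigma^Kz^{-K-d}$. Therefore
$$|W-V|\le C\sigma^K(1+z^{-d})\le C\sigma^{2d}.$$
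By (2), $|\varphi_\sigma*(W-V)|\le C\sigma^{2d}\langle x\rangle^{-d-1}$.

*Discretising.* Split $I$ into cubes of side $\sigma^2$. On each, Carathéodory's theorem replaces $W\,dy$ by a nonnegative measure with at most $C$ atoms and the same moments of degree less than $K$. Expand $y\mapsto\varphi_\sigma(x-y)$ to that degree on each cube. The remainder is at most
$$C\sigma^{K-d}\langle(x-y)/\sigma\rangle^{-d-1},$$
where $y$ is any point of the cube. Since $W\le C$, (2) bounds the total discretisation error by $C\sigma^K\langle x\rangle^{-d-1}$. Mass is preserved, and there are at most $C\sigma^{-2d}$ atoms. ∎

The next lemma is a version of an inequality of Temlyakov [12]. Put
$$w_R(x)=\ell_R^{-d/p}\langle(x-x_R)/\ell_R\rangle^{-d-1}.$$

**Lemma 5.** For any finite set $\mathcal S$ of dyadic cubes, $\big\|\sum_{R\in\mathcal S}w_R\big\|_p\le C(\#\mathcal S)^{1/p}$.

*Proof.* For $\phi\in L_q$, we have $\int w_R|\phi|\le C\ell_R^{-d/p}\int_RM\phi$. By duality and the maximal theorem, it suffices to treat $\sum\ell_R^{-d/p}1_R$. At each point the nonzero terms are distinct terms of a geometric sequence. Hence
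$$\Big(\sum\ell_R^{-d/p}1_R\Big)^p\le C\sum\ell_R^{-d}1_R,$$
and integration finishes the proof. ∎

## 3. Counting cubes on which curvature dominates slope

For $u>1$ and $v:\mathbb R\to\mathbb R$, define the seminorm
$$\operatorname{Var}_u(v)=\sup_{t_0<\dots<t_k}\Big(\sum_i|v(t_{i+1})-v(t_i)|^u\Big)^{1/u}.$$
The inequality $|a-b|^u\le2^{u-1}\big||a|^{u-1}a-|b|^{u-1}b\big|$ gives
$$\operatorname{Var}_u(v)^u\le C\int|v|^{u-1}|v'|\qquad(v\in C_c^1).\tag{3}$$

**Lemma 6.** For $w\in C_c^2(\mathbb R)$ and $r>0$,
$$\int_{\{|w|\le r|w'|\}}|w'|^u\le7\cdot2^u\,r\operatorname{Var}_u(w')^u.$$

*Proof.* In each interval $[kr,(k+1)r]$ that meets the closed set $\{|w|\le r|w'|\}$, choose a point of that set maximising $|w'|$. Keep only the finitely many points where $w'\ne0$. Let $x_1<x_2<\cdots$ be those coming from one residue class of $k$ modulo 7, and put $a_i=|w'(x_i)|$. Consecutive points are at least $6r$ apart.

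Some $y_i\in[x_i,x_{i+1}]$ satisfies $|w'(y_i)-w'(x_i)|\ge a_i/2$. Otherwise $w'$ has constant sign on this interval, with modulus between $a_i/2$ and $3a_i/2$. That would give the contradiction
$$3ra_i\le|w(x_{i+1})-w(x_i)|\le r(a_i+a_{i+1})\le\tfrac52ra_i.$$
For the last point, choose $y_i$ to the right of the support. Thus $\sum_i a_i^u\le2^u\operatorname{Var}_u(w')^u$. Multiply by $r$ and sum over the seven classes. ∎

Fix $\kappa\in C_c^\infty(B(0,1))$ with integral one and vanishing moments of orders $1,\dots,\lfloor s\rfloor$. We use the standard consequences of Taylor's formula
$$\|\kappa_\sigma*g-g\|_p\le C\sigma^s\|g\|_{W^{s,p}},\qquad\|\omega_\sigma*g\|_p\le C_\omega\sigma^s\|g\|_{W^{s,p}}.\tag{4}$$
The second holds for any $\omega\in C_c^\infty$ orthogonal to the polynomials of degree at most $\lfloor s\rfloor$.

Define $\tau$ by $1/\tau=1/p+\alpha$. Then
$$1<\tau<p,\qquad(sq+d/p)\tau=sq+d.\tag{5}$$
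Let $A\ge5$ and $c_0>0$ be constants, to be chosen in Section 4. For smooth $G$, put
$$D_G(R)=\max_{2\le k\le N}\ell_R^k\sup_{AR}|\nabla^kG|.$$

**Lemma 7.** Assume $\alpha\le\gamma$. Let $g$ be supported in $B(0,C_0)$ with $\|g\|_{W^{s,p}}\le C_0$. Let $G=\kappa_\delta*g$, where $\delta=2^{-J}$ and $J\ge0$ is an integer. Consider a family of cubes with sides in $\{\delta,\delta/2,\dots\}$, in which cubes of equal side are disjoint. Suppose that, for some $t>0$, every member satisfies
$$c_0\ell_R\sup_R|\nabla G|\le D_G(R),\qquad\ell_R^{d/p}D_G(R)\ge t.\tag{6}$$
Then the family has at most $Ct^{-\tau}$ members, with $C$ independent of $g,J,t$.

*Proof.* Fix $u\in(1,p)$. Write $G=\sum_{j=0}^JG_j$, where $G_0=\kappa*g$ and $G_j=(\kappa_{2^{-j}}-\kappa_{2^{1-j}})*g$ for $j\ge1$. By (4) and the bounded supports,
$$\|\nabla^kG_j\|_u\le C_k2^{j(k-s)}\qquad(k\ge0).\tag{7}$$
The same bound holds for the function
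$$x\mapsto\sup_{|y-x|\le A\sqrt d\,2^{-j}}|\nabla^kG_j(y)|.$$
To see this, apply the embedding $W^{d,u}\subset L_\infty$ on each of these balls, integrate over their centres, and use (7).

Fix a side length $\ell\le\delta$ and define
$$S=\sum_{j=0}^J(2^j\ell)^{2+1/u}2^{-js},\qquad Y(x)=\sum_{k=3}^N\ell^k\sup_{|y-x|\le A\sqrt d\,\ell}|\nabla^kG(y)|.$$
Since $2^j\ell\le1$ and $2+1/u<3$, we have $\|Y\|_u\le CS$.

For a unit vector $e$ and a large constant $C_1$, put
$$Z_e=\ell^2|\partial_e^2G|\,1\{|\partial_eG|\le C_1\ell|\partial_e^2G|\}.$$
Apply Lemma 6 to $\partial_eG$ on each line parallel to $e$. The triangle inequality for $\operatorname{Var}_u$, followed by Minkowski's inequality, (3), Hölder's inequality and (7), gives
$$\|Z_e\|_u\le C\ell^{2+1/u}\sum_{j=0}^J\|\partial_e^2G_j\|_u^{1-1/u}\|\partial_e^3G_j\|_u^{1/u}\le CS.$$

Let $R$ be a member of side $\ell$, and let $x\in R$. By the mean value theorem,
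$$D_G(R)\le\ell^2|\nabla^2G(x)|+CY(x).$$
So either $Y(x)\ge cD_G(R)$, or $\ell^2|\partial_e^2G(x)|\ge cD_G(R)$ for one of the finitely many directions $e_i$ and $(e_i+e_j)/\sqrt2$, $i\ne j$. In the second case, (6) shows that the indicator in $Z_e(x)$ equals one, provided $C_1$ is large enough. Therefore $D_G(R)\le C(Y+\sum_eZ_e)$ throughout $R$. The number $n_\ell$ of members of side $\ell$ thus satisfies
$$n_\ell\,\ell^d\,(t\ell^{-d/p})^u\le CS^u.\tag{8}$$

If $v\le2+1/u$ and $v<s$, then $S\le\sum_j(2^j\ell)^v2^{-js}\le C\ell^v$. We take
$$\zeta=2+d/p,\qquad v=2+(d-\zeta\tau)/u.$$
The hypothesis $\alpha\le\gamma$ is equivalent to $\zeta\tau\ge d-1$, so $v\le2+1/u$. At $u=\tau$ we have $v=d\alpha<s$, so $v<s$ for all $u$ near $\tau$. For such $u$, (8) becomes
$$n_\ell\le Ct^{-\tau}(\ell^\zeta/t)^{u-\tau}.$$
Taking $u=\tau\pm\varepsilon$ for a small fixed $\varepsilon>0$ gives
$$n_\ell\le Ct^{-\tau}\min\{\ell^\zeta/t,\ t/\ell^\zeta\}^{\varepsilon}.$$
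The sum over dyadic $\ell$ is at most $Ct^{-\tau}$. ∎

## 4. Proof of Theorem 1(a)

If $\alpha>\gamma$, replace $s$ by the number $s_*<s$ with $s_*/(s_*q+d)=\gamma$, using $W^{s,p}\subset W^{s_*,p}$. We may therefore assume $\alpha\le\gamma$.

Fix $f\in\mathcal F$ and $h\in\{1,1/2,1/4,\dots\}$. It suffices to construct a mixture with at most $Ch^{-(sq+d)}$ components and error at most $Ch^s$. Bounded $m$ is covered by adjusting constants.

### Step 1. Smoothing and truncation

Let $F=\kappa_h*f$. This function is smooth, integrable and tends to zero at infinity. It satisfies $\int F=1$ and $\|F-f\|_p\le Ch^s$, but it may be negative.

Choose $\lambda_0\ge0$ with $\int(F-\lambda_0)_+=1$, and put $\Delta_0=\min(F,\lambda_0)$. The function $\phi=|\Delta_0|^{p-1}\operatorname{sgn}\Delta_0$ is at most $\lambda_0^{p-1}$, with equality where $F>\lambda_0$. Hence $\int\phi f\le\int\phi\,(F-\lambda_0)_+$, and
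$$\|\Delta_0\|_p^p=\int\phi\,\big(F-(F-\lambda_0)_+\big)\le\int\phi\,(F-f)\le\|\Delta_0\|_p^{p-1}\|F-f\|_p.$$
So $\|\Delta_0\|_p\le Ch^s$. Now set
$$\lambda=\lambda_0+\|\kappa\|_\infty h^{sq},\qquad H=F-\lambda,\qquad\Delta=F-H_+=\min(F,\lambda).$$
The function $\Delta-\Delta_0$ lies between $0$ and $Ch^{sq}$ and has integral at most one. Its $L_p$ norm is therefore at most $Ch^s$. We conclude that
$$\|\Delta\|_p\le Ch^s,\qquad\|f-H_+\|_p\le Ch^s,\qquad\int H_+\le1.\tag{9}$$
The open set $\Omega=\{H>0\}$ is bounded.

### Step 2. Decomposition into nonnegative bumps

We use a stopping-time decomposition in the spirit of Fefferman and Phong [13]. Call a dyadic cube $R$ with $\ell_R\le h$ *good* if
$$a_R:=\inf_{2R}H>0\qquad\text{and}\qquad\ell_R^k\sup_{2R}|\nabla^kF|\le a_R\quad(1\le k\le N).$$
For such a cube, $a_R\le H\le C_da_R$ on $2R$, where $C_d$ denotes a constant depending only on $d$.

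Every point of $\Omega$ lies in a good cube, so the maximal good cubes cover $\Omega$. There are finitely many of each size. List them as $R_1,R_2,\dots$ in nonincreasing order of size.

Take $\chi\in C_c^\infty((-1,1)^d)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]^d$. Define the smooth functions
$$\xi=\frac{\chi}{(\chi^K+(1-\chi)^K)^{1/K}},\qquad\eta=\frac{1-\chi}{(\chi^K+(1-\chi)^K)^{1/K}},$$
so that $\xi^K+\eta^K=1$. Let $\xi_R,\eta_R$ be their compositions with $x\mapsto(x-x_R)/\ell_R$, and put
$$\theta_{R_i}=\Big(\xi_{R_i}\prod_{j<i}\eta_{R_j}\Big)^K.$$
Telescoping gives $\sum_{i\le k}\theta_{R_i}=1-\prod_{i\le k}\eta_{R_i}^K$. Also, $\theta_R$ is supported in $2R\subset\Omega$. Hence $\sum_R\theta_R=1_\Omega$ and $H_+=\sum_R\theta_RH$.

Each point lies in at most $3^d$ cubes $2R$ of a given size. Summing a geometric series gives
$$\sum_{j<i}|\nabla^k\eta_{R_j}|\le C\ell_{R_i}^{-k}\qquad(1\le k\le N).$$
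By Leibniz's rule and $0\le\eta\le1$, the same bound holds for $|\nabla^k\prod_{j<i}\eta_{R_j}|$. By goodness, $|\nabla^k(H/a_R)^{1/K}|\le C\ell_R^{-k}$ on $2R$. Consequently,
$$\theta_R(x)H(x)=a_R\,b_R\big((x-x_R)/\ell_R\big)^K,\tag{10}$$
where each $b_R$ satisfies the hypotheses of Lemma 4 with a uniform constant.

We divide the maximal good cubes into three types:

- *top*, if $\ell_R=h$;
- *curved*, if $\ell_R<h$ and $D_F(R)\ge c_0a_R$;
- *sloped*, if $\ell_R<h$ and $D_F(R)<c_0a_R$.

### Step 3. Sloped cubes can be discarded

Let $R$ be sloped, and put $\ell=\ell_R$ and $z=\ell|\nabla F(x_R)|$. Its parent $R'$ is not good, and $2R'\subset5R$. On $5R$ we have
$$\ell|\nabla F|\le z+C_dc_0a_R,\qquad H\ge a_R-C_d(z+c_0a_R),$$
and $(2\ell)^k|\nabla^kF|\le2^Nc_0a_R$ for $2\le k\le N$. Thus there is $c_1=c_1(d)>0$ such that $R'$ would be good if both $c_0\le c_1$ and $z\le c_1a_R$. We require $c_0\le c_1$, and conclude that $z>c_1a_R$.

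Move from $x_R$ a distance $A_0\ell$ in the direction $-\nabla F(x_R)$, where $A_0\ge2$. Let $B_R$ be the ball of radius $\ell$ about the resulting point. With $A=2(A_0+1)$ we have $B_R\subset AR$, and Taylor's formula gives
$$H\le\big(C_d-(A_0-1)c_1+(A_0+1)^2c_0\big)a_R\quad\text{on }B_R.$$
Choose $A_0$ large and then $c_0$ small, both depending only on $d$, so that $H\le-a_R$ on $B_R$.

Now $\Delta\le\lambda-a_R$ on $B_R$, while $\Delta=\lambda$ on $2R$. For $x\in2R$, therefore,
$$a_R\le\Delta(x)-\frac1{|B_R|}\int_{B_R}\Delta\le|\Delta(x)|+CM\Delta(x).$$
Since $\sum\theta_R\le1$, the maximal theorem and (9) give
$$\Big\|\sum_{R\text{ sloped}}\theta_RH\Big\|_p\le C\big\||\Delta|+M\Delta\big\|_p\le Ch^s.\tag{11}$$

### Step 4. Counting curved cubes

Put $c_R=a_R\ell_R^{d/p}$. We claim that
$$\#\{R\text{ curved}:c_R\ge t\}\le Ct^{-\tau}\qquad(t>0).\tag{12}$$
We prove this by covering $\Omega$ with balls on which $f$ can be rescaled to fit Lemma 7.

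For integer $s$, let $\Gamma=|\nabla^sf|^p$. Otherwise, with $k=\lfloor s\rfloor$, let
$$\Gamma(x)=\int\frac{|\nabla^kf(x)-\nabla^kf(y)|^p}{|x-y|^{d+(s-k)p}}\,dy.$$
The measure $\Lambda=(f+\Gamma)\,dx$ has total mass at most $C$. For $x\in\Omega$,
$$\|\kappa\|_\infty h^{sq}<F(x)\le\|\kappa\|_\infty h^{-d}\Lambda(B(x,h)).$$
So there is a largest $r=r(x)\in\{h,2h,4h,\dots\}$ with $\Lambda(B(x,r))\ge r^{sq+d}$, and these radii are bounded. Vitali's covering lemma gives disjoint balls $B(x_i,r_i)$, with $r_i=r(x_i)$, whose fivefold dilates cover $\Omega$. By disjointness and maximality,
$$\sum_ir_i^{sq+d}\le C,\qquad\Lambda(B(x_i,2^jr_i))\le(2^jr_i)^{sq+d}\quad(j\ge1).\tag{13}$$

Set $f_i(y)=r_i^{-sq}f(x_i+r_iy)$, $C_2=7+A\sqrt d$ and $B_*=B(0,2C_2)$. Since $sp-sqp=-sq$, scaling and (13) give
$$\|f_i\|_{L_1(B_*)}+|f_i|_{W^{s,p}(B_*)}^p\le Cr_i^{-sq-d}\Lambda(B(x_i,2C_2r_i))\le C,$$
where $|\cdot|_{W^{s,p}}$ is the top-order seminorm. We use the standard Poincaré inequality
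$$\|g\|_{W^{s,p}(B_*)}\le C\big(\|g\|_{L_1(B_*)}+|g|_{W^{s,p}(B_*)}\big),$$
which follows from the Bramble–Hilbert lemma; see [14] for fractional $s$. Multiplying $f_i$ by a fixed smooth cutoff now gives a function $g_i$ supported in $B_*$, equal to $f_i$ on $B(0,C_2)$, with $\|g_i\|_{W^{s,p}}\le C$.

Let $R$ be curved, with $x_R\in B(x_i,5r_i)$ and $c_R\ge t$. Put $\widetilde R=(R-x_i)/r_i$ and $G=\kappa_{h/r_i}*g_i$. Since $\ell_R\le h\le r_i$, we have $G(y)=r_i^{-sq}F(x_i+r_iy)$ near $A\widetilde R$. Goodness and curvedness give
$$c_0\ell_R\sup_R|\nabla F|\le c_0a_R\le D_F(R).$$
Hence $\widetilde R$ satisfies (6) with threshold $c_0t\,r_i^{-sq-d/p}$. By Lemma 7 and (5), there are at most $Ct^{-\tau}r_i^{sq+d}$ such cubes. Summing over $i$ and using (13) proves (12).

### Step 5. Allocating the components

We give each bump a budget according to its size, as is done for wavelets in [8, 15]. Put $t_0=h^{sq+d/p}$. By (5), $t_0^{-\tau}=h^{-(sq+d)}$. Since $\int H_+\le1$,
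$$\sum_{R\text{ top}}c_R\le h^{-d/q}=t_0^{1-\tau}.\tag{14}$$
Let $\mathcal S$ be the set of top and curved cubes. By (12), (14) and $\tau>1$,
$$\#\{R\in\mathcal S:c_R\ge t\}\le Ct^{-\tau}\qquad(0<t\le t_0).\tag{15}$$

For $R\in\mathcal S$, apply Lemma 4 to (10) with $k_R=\lfloor c_R/t_0\rfloor$. Call the rescaled approximant $g_R$. The total number of components is at most
$$\sum_{R\in\mathcal S}k_R\le t_0^{-\tau}+\sum_{k\ge1}\#\{R\text{ curved}:c_R\ge kt_0\}\le Ct_0^{-\tau}.$$
Moreover, $|\theta_RH-g_R|\le C\min(c_R,t_0)\,w_R$. With $t_j=2^{-j}t_0$, we have
$$\min(c_R,t_0)\le2\sum_{j\ge0}t_j1\{c_R\ge t_j\}.$$
Lemma 5 and (15) therefore give
$$\Big\|\sum_{R\in\mathcal S}(\theta_RH-g_R)\Big\|_p\le C\sum_{j\ge0}t_j^{1-\tau/p}\le Ct_0^{1-\tau/p}=Ch^s.$$

Together with (9) and (11), this shows that $g=\sum g_R$ satisfies $\|f-g\|_p\le Ch^s$. Its mass is at most $\int H_+\le1$. Put the missing mass on one further component, with scale so large that its $L_p$ norm is at most $h^s$. The result is the required probability mixture. ∎

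## 5. Proof of the lower bounds in Theorem 1

For $\Theta\ge1$, replacing $f$ by $\Theta^{-d}f(\cdot/\Theta)$ multiplies $E_m(f)$ by $\Theta^{-d/q}$, and multiplies the Sobolev norm by at most that factor. It thus suffices to construct densities whose norms are bounded independently of $m$.

### Part (b): many separated bumps

Let $\psi$ be a smooth density supported in the unit ball. Put $w=m^{-1/(sq+d)}$ and, for large $D$,
$$f=\frac1{2m}\sum_{i=1}^{2m}\psi_w(\cdot-iDe_1).$$
For each integer $k\ge0$,
$$\|\nabla^kf\|_p\le C_k(mw^d)^{-1/q}w^{-k}=C_kw^{s-k}.$$
Interpolation between $L_p$ and $W^{k,p}$, with $k>s$, gives $\|f\|_{W^{s,p}}\le C$, uniformly in $m$ and $D$.

Let $B_i=B(iDe_1,w)$. A component of scale at least $\sqrt D$ gives each $B_i$ mass at most $\sup_x\int_{B(x,D^{-1/2})}\varphi$. A component of smaller scale gives each $B_i$, except one nearest to its centre, mass at most $\int_{|x|\ge(D/2-1)/\sqrt D}\varphi$. Choose $D$ so that both quantities are at most $1/(4m)$.

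For any $g\in\mathcal G_m$, there are then $m$ balls that each have $g$-mass at most $1/(4m)$. Their union $U$ satisfies $\int_U(f-g)\ge1/4$. By Hölder's inequality,
$$\|f-g\|_p\ge\tfrac14|U|^{-1/q}=c(mw^d)^{-1/q}=cm^{-\alpha}.$$
This proves (b). ∎

### Part (c): a double zero on a hyperplane

Fix a density $f\in C_c^\infty$ with $f(x)=c_*x_1^2$ on $[-2,2]^d$, where $c_*>0$. Let $A\ge6$ and $\varepsilon\in(0,1]$ be constants to be chosen; the constants $C$ below do not depend on them. Put $\delta=m^{-1/(d-1)}/(2A)$.

Suppose that $g=\sum_{j\le m}\pi_j\varphi_{\sigma_j}(\cdot-\mu_j)\in\mathcal G_m$ satisfies
$$\|f-g\|_p\le\varepsilon\delta^{2+1/p}.\tag{16}$$
Write $g=g^{\rm n}+g^{\rm w}$, where the *narrow* part $g^{\rm n}$ contains the components with $\sigma_j\le\delta$.

*The narrow part misses much of the hyperplane.* Let $S_r$ be the $r$-neighbourhood of $\{0\}\times[-1,1]^{d-1}$. For $\delta\le r\le1$, Hölder's inequality and (16) give
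$$\int_{S_r}g\le Cr^3+Cr^{1/q}\delta^{2+1/p}\le Cr^3.$$
For $r>1$ the final bound is trivial. Each narrow component has at least half its mass within distance $C\delta$ of its centre. Hence
$$\sum_{\sigma_j\le\delta,\ \mu_j\in S_r}\pi_j\le Cr^3\qquad(r\ge\delta).\tag{17}$$

Write $\mu_j'$ for the last $d-1$ coordinates of $\mu_j$, and set
$$Y=\{x'\in[-1,1]^{d-1}:|x'-\mu_j'|>A\delta\text{ for all }j\},\qquad Z=[0,3\delta]\times Y.$$
Then $|Y|\ge2^{d-1}-m(2A\delta)^{d-1}\ge1$. Every centre is at distance at least $A\delta$ from $Z$. For $k\ge1$, a centre in $S_{2^kA\delta}\setminus S_{2^{k-1}A\delta}$ is at distance at least $2^{k-2}A\delta$ from $Z$. By (17) and Markov's inequality with the fourth moment,
$$\int_Zg^{\rm n}\le C\sum_{k\ge0}(2^kA\delta)^3(2^kA)^{-4}\le C\delta^3/A.\tag{18}$$

*The wide part cannot reproduce a double zero.* By (C), every component $v$ of scale greater than $\delta$ satisfies
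$$v(x+\delta e_1)\le e^B\sqrt{v(x)\,v(x+2\delta e_1)}.$$
For $\eta\in(0,1)$ and $i=0,1,2$, define
$$I_i=\frac1{\delta^3|Y|}\int_{[i\delta,(i+\eta)\delta]\times Y}g^{\rm w},\qquad J_i=c_*\int_i^{i+\eta}t^2\,dt.$$
The weights are nonnegative, so Cauchy–Schwarz, applied to the sum and the integral, gives
$$I_1^2\le e^{2B}I_0I_2.\tag{19}$$
By (16) and (18), $|I_i-J_i|\le C(\varepsilon+1/A)$.

However, $J_1^2\ge c_*^2\eta^2$ and $J_0J_2\le3c_*^2\eta^4$. Fix $\eta$ so small that $J_1^2>e^{2B}J_0J_2$. For sufficiently small $\varepsilon$ and large $A$, independent of $m$, this contradicts (19). Therefore $E_m(f)\ge\varepsilon\delta^{2+1/p}=cm^{-\gamma}$. ∎

## 6. Proof of Theorem 2

Let $k_T(x)=\prod_j\sin(Tx_j)/(\pi x_j)$ and $\tilde f=n^{-1}\sum_ik_T(\cdot-X_i)$. Plancherel's theorem gives the classical bound
$$\mathbb E\|\tilde f-f\|_2^2\le\|f-\Pi_Tf\|_2^2+\frac{\|k_T\|_2^2}n\le CT^{-2s}+\frac{T^d}n\le Cn^{-2s/(2s+d)}.$$
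The criterion (1) equals $\|g-\tilde f\|_2^2-\|\tilde f\|_2^2$. A measurable $1/n$-minimiser exists because $\mathcal G$ is separable. By the triangle inequality,
$$\|\hat f_{\mathcal G}-f\|_2\le\inf_{g\in\mathcal G}\|g-f\|_2+2\|\tilde f-f\|_2+n^{-1/2}.$$

In (a), [1, Lemmas 1 and 3] bound the squared infimum by $C(T^d/n+T^{-2s})$. In (b), Theorem 1(a) bounds it by $Cm^{-2\rho}$.

For (c), an estimator with values in $\mathcal G_m$ has loss at least $E_m(f)^2$ on every sample. Theorem 1(b,c) gives $\mathcal R(\hat f)\ge cm^{-2\rho}$. Every estimator also satisfies the classical Sobolev minimax bound $\mathcal R(\hat f)\ge cn^{-2s/(2s+d)}$ [16, Cor. 11.11]; by dilation, this holds for every $L>0$. Averaging the two bounds proves (c). ∎

## 7. Proof of Theorem 3

Rescaling the observations gives $R_n(\mathcal M_\sigma)=\sigma^{-d}R_n(\mathcal M_1)$, so take $\sigma=1$. We use the convention $\widehat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$.

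Earlier constructions [1, 9, 10] dominate the perturbations of the mixing density pointwise, using special orthogonal polynomials. We instead add their absolute values to the mixing density, so that only an $L_1$ bound is needed.

**Step 1. Perturbations.** Fix a nonzero real even $\psi$ with $\widehat\psi\in C_c^\infty(B(0,1/2))$. For large $T$, put
$$\mathcal K=\mathbb Z^d\cap[T,2T]^d,\qquad u_k(x)=\psi(x)\cos(k\cdot x)\quad(k\in\mathcal K).$$
The $u_k$ have disjoint spectra, integral zero, and squared $L_2$ norm $\|\psi\|_2^2/2$. On their spectra,
$$\Phi:=|\widehat\varphi|^2\ge\delta:=e^{-CT^\beta}.$$

**Step 2. Deconvolution in $L_1$.** We claim that there are real $v_k\in L_1$ with
$$\varphi*v_k=u_k,\qquad\|v_k\|_1\le C\delta^{-1-d-d/a}.\tag{20}$$
This is a quantitative Wiener lemma, of the kind studied by Nikolski [17]. We give a direct proof by a classical truncation argument.

Write $\|\widehat g\|_{\mathcal A}=\|g\|_1$. This is a Banach algebra norm that dominates the supremum norm. By Cauchy–Schwarz and Plancherel, $\|w\|_{\mathcal A}\le C\|w\|_{W^{d,2}}$.

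The function $\Phi$ is the Fourier transform of the even density $\phi=\varphi*\varphi(-\cdot)$, which has a finite moment of order $a$. For $t\ge0$, let $r=(1+t)^{1/a}$, and let $\Phi^{(r)}$ be the Fourier transform of $\phi1_{\{|x|\le r\}}$. Then $\Phi^{(r)}$ is real and
$$t\|\Phi-\Phi^{(r)}\|_{\mathcal A}\le C,\qquad|\partial^\nu\Phi^{(r)}|\le r^{|\nu|}.$$
In particular, $e^{-t\Phi^{(r)}}\le Ce^{-t\delta}$ on the support of $\widehat u_k$. Expanding $e^{-t(\Phi-\Phi^{(r)})}$ in a power series gives
$$\|\widehat u_ke^{-t\Phi}\|_{\mathcal A}\le C\|\widehat u_ke^{-t\Phi^{(r)}}\|_{W^{d,2}}\le Ce^{-t\delta}(1+t)^{d+d/a}.$$
Integrating over $t\ge0$ yields $\|\widehat u_k/\Phi\|_{\mathcal A}\le C\delta^{-1-d-d/a}$, where the quotient is zero off the support of $\widehat u_k$. Define $v_k$ by $\widehat v_k=\overline{\widehat\varphi}\,\widehat u_k/\Phi$. It is real by Hermitian symmetry and satisfies (20). Also $\int v_k=\int u_k=0$.

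**Step 3. The hypercube.** By (20), $\sum_k\|v_k\|_1\le e^{C'T^\beta}$ for large $T$. Take $T=(\log n/(2C'))^{1/\beta}$, so that this sum is at most $\sqrt n$. Let $\epsilon=c'n^{-1/2}$ with $0<c'\le1/2$, and put
$$z=1-\epsilon\sum_k\|v_k\|_1\ge\tfrac12.$$
Let $g_*$ be the density proportional to $\langle x\rangle^{-d-1}$. For $\omega\in\{0,1\}^{\mathcal K}$, the function
$$g_\omega=zg_*+\epsilon\sum_k\big(|v_k|+\omega_kv_k\big)$$
is a probability density with $g_\omega\ge g_*/2$. Hence $f_\omega=\varphi*g_\omega$ belongs to $\mathcal M_1$. Restricting the convolution to a ball carrying half the mass of $\varphi$ shows that $f_\omega\ge c\langle x\rangle^{-d-1}$.

By orthogonality,
$$\|f_\omega-f_{\omega'}\|_2^2=\tfrac12\epsilon^2\|\psi\|_2^2\,\#\{k:\omega_k\ne\omega_k'\}.$$
If $\omega$ and $\omega'$ differ in one coordinate and $c'$ is small enough, then
$$\chi^2(f_\omega\|f_{\omega'})\le C\epsilon^2\int\psi(x)^2\langle x\rangle^{d+1}dx\le\frac1{2n}.$$

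We apply Assouad's lemma [18, Thm. 2.12] in the following form. If squared distances on a $J$-dimensional hypercube equal $D$ times the Hamming distance, and neighbours have $\chi^2$ divergence at most $1/(2n)$, then the minimax risk is at least $cJD$. This gives
$$R_n(\mathcal M_1)\ge c\,\epsilon^2\,\#\mathcal K\ge c\,\frac{(\log n)^{d/\beta}}n,$$
as claimed. ∎
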